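\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\xx}{\mathbb{X}}
\newcommand{\Act}{\mathbb{A}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\bphi}{\bm{\phi}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\balpha}{\bm{\alpha}}
\newcommand{\bPi}{\bm{\Pi}}
\newcommand{\Eq}{\bm{\Pi}^{0\text{-eq}}_{SD}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\hBR}{\widehat{\mathrm{BR}}}
\newcommand{\hQ}{\widehat{Q}}

\title{Unsynchronized Decentralized Q-Learning:\\ A Short Proof by Inertia}
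\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents who revise their policies on different schedules interrupt one
another's learning. Yongacoglu, Arslan and Y\"uksel proved that decentralized
Q-learning with constant learning rates nevertheless reaches equilibrium with
high probability in weakly acyclic stochastic games. We give a short,
self-contained proof of their theorem. It consists of two lemmas and a union
bound. The first lemma says that a player rarely misjudges its best responses
after a stretch of constant play. The second says that inertia produces such
stretches, whatever the schedules. No convergence theorem for Q-learning is
quoted, and all estimates concern the process that is actually played.
\end{abstract}

\section{Introduction}

When several agents learn in one environment, each is estimating quantities
that the others keep changing. Regret testing algorithms deal with this by
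having an agent hold a baseline policy through a long exploration phase and
revise it only at the end. If all agents share the same phases, each faces a
fixed Markov decision problem within a phase. Arslan and Y\"uksel \cite{AY}
used this to show that decentralized Q-learning finds equilibria of weakly
acyclic stochastic games.

Yongacoglu, Arslan and Y\"uksel \cite{YAY} removed the shared clock. Their
agents use constant learning rates and choose their own phase lengths, subject
only to a bound on the ratio of these lengths. The proof in \cite{YAY} has
four layers. A combinatorial lemma groups the revision times into \emph{active
phases} separated by long gaps. A family of \emph{hypothetical Q-factors},
computed along trajectories with frozen policies, brings in an error bound of
Beck and Srikant \cite{BS}. Two further lemmas estimate the probabilities of
remaining at and of moving to equilibrium. Finally, these estimates feed a
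recursion whose analysis is taken from earlier papers.

\medskip
\noindent\textbf{Contributions:} We prove the same theorem, under the same
hypotheses, without these layers. There are three simplifications.
\begin{enumerate}
\item We do not look for gaps in the schedule. A revision that inertia
suppresses disturbs nobody, so inertia can supply all the quiet time that is
needed. Active phases disappear.
\item We center the Q-learning noise at the Q-function of the \emph{current}
joint baseline. The noise is then a martingale difference in the real process,
however the baselines change. Hypothetical Q-factors disappear, and a direct
calculation replaces \cite{BS}.
\item We look back from the time of interest over a window containing a
bounded number of revisions. One union bound then replaces the separate entry
and exit estimates and the recursion.
\end{enumerate}
The proof uses only the Bellman equation and the inequalities of Markov and
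Doob. It also gives an explicit phase length that depends neither on the
target probability nor on the ratio bound.

\medskip
\noindent\textbf{Notation:} $\|\cdot\|$ is the maximum norm and $\|\cdot\|_2$
the Euclidean norm. Intervals of time are sets of integers. A superscript $-i$
refers to the players other than $i$. We mostly follow the notation of
\cite{YAY}.

\subsection{Organization}
Section~\ref{sec:model} sets up the model and Section~\ref{sec:related}
credits the ideas we use. The algorithm and theorem are stated in
Section~\ref{sec:algorithm}. The proof is outlined in
Section~\ref{sec:overview} and given in full in Section~\ref{sec:proof}.
Section~\ref{sec:examples}, which the proof does not need, has two examples
concerning the hypotheses.

\section{Model}\label{sec:model}

A stochastic game $\GG$ has players $1,\dots,N$ and a finite state set $\xx$.
Player $i$ has a finite action set $\Act^i$, a cost function $c^i$ and a
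discount factor $\gamma^i\in[0,1)$. At time $t\ge0$ the players see the state
$x_t$ and choose a joint action $\ba_t=(a^1_t,\dots,a^N_t)$. Player $i$ pays
$c^i_t=c^i(x_t,\ba_t)$, and $x_{t+1}$ is drawn from $P(\cdot\,|\,x_t,\ba_t)$.
The law of $x_0$ is arbitrary. A player observes only the states, its own
actions and its own costs.

Let $\Pi^i_{SD}$ be the set of stationary deterministic policies
$\xx\to\Act^i$, and let $\bPi_{SD}=\prod_i\Pi^i_{SD}$. For $\bpi\in\bPi_{SD}$,
let $\BR^i(\bpi)$ be the set of policies in $\Pi^i_{SD}$ that minimize player
$i$'s expected discounted cost against $\bpi^{-i}$ from every initial state.
The set of deterministic equilibria is
\[
\Eq=\{\bpi\in\bPi_{SD}:\pi^i\in\BR^i(\bpi)\text{ for all }i\}.
\]

\subsection{Weakly Acyclic Stochastic Games}

\begin{definition}[\cite{AY}]\label{def:wag}
A sequence $\bpi_0,\dots,\bpi_\ell$ in $\bPi_{SD}$ is a \emph{strict
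best-response path} if, for $1\le l\le\ell$, the policies $\bpi_{l-1}$ and
$\bpi_l$ differ only for one player $i=i_l$, and
\[
\pi^i_{l-1}\notin\BR^i(\bpi_{l-1}),\qquad \pi^i_l\in\BR^i(\bpi_{l-1}).
\]
The game is \emph{weakly acyclic} if from every $\bpi_0\in\bPi_{SD}$ some such
path, possibly of length zero, ends in $\Eq$.
\end{definition}

In a weakly acyclic game we fix one such path for each starting point, and let
$L$ be the largest of their lengths.

\subsection{Q-Functions in Stochastic Games}

Against stationary, possibly randomized, policies $\bmu^{-i}$, player $i$
faces a finite discounted Markov decision problem. Its Q-function
$Q^{*i}_{\bmu^{-i}}$ is the unique solution of the Bellman equation
\begin{equation}\label{eq:bellman}
Q(x,a)=E\Big[c^i(x,a,\ba^{-i})+\gamma^i\min_b Q(x',b)\Big],
\end{equation}
where $\ba^{-i}\sim\bmu^{-i}(\cdot\,|\,x)$ and
$x'\sim P(\cdot\,|\,x,a,\ba^{-i})$. For $Q:\xx\times\Act^i\to\mathbb R$ and
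$\delta\ge0$, put
\[
\hBR^i_\delta(Q)=\Big\{\pi^i\in\Pi^i_{SD}:
Q(x,\pi^i(x))-\min_bQ(x,b)\le\delta\text{ for all }x\Big\}.
\]
We use three textbook facts (see \cite[Chapter 6]{Puterman}):
$Q^{*i}_{\bmu^{-i}}$ has norm at most $\|c^i\|/(1-\gamma^i)$, it is continuous
in $\bmu^{-i}$, and $\BR^i(\bpi)=\hBR^i_0(Q^{*i}_{\bpi^{-i}})$.

\section{Related Work}\label{sec:related}

\subsection{Q-Learning Estimates}
Lemma~\ref{lem:learning} adapts classical tools. Subtracting accumulated noise
from the iterates is standard in stochastic approximation \cite{Tsitsiklis}.
Contraction over periods in which every coordinate is updated comes from the
theory of asynchronous iterations \cite{BT}, and appears for Q-learning in
\cite{EM,BS}. A recent multi-agent analysis that treats noise and contraction
block by block is \cite{DL}. For a fixed Markov decision problem, much sharper
constant-step bounds than ours are known; see \cite{Peng} and its references.
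We claim no novelty for the single-agent estimate, and we trade its sharpness
for brevity.

\subsection{Regret Testers and Inertia}
Regret testing is due to Foster and Young \cite{FY}. It was developed for
repeated games in \cite{GL,MYAS} and for stochastic games in \cite{AY}, with
finite-sample bounds in \cite{GMBB}. The algorithms analyzed there are
synchronized. The suggestion that inertia could replace synchronization was
made informally in \cite{MYAS}. It was made rigorous in \cite{YAY}, which is
the closest work to ours and contains the only earlier proof of
Theorem~\ref{thm:main} that we know. The algorithm, the theorem and the
description by primitive random variables all come from \cite{YAY}.

Letting inertia hold play still until old observations are forgotten, and then
letting one player move, is a device from Young's treatment of better-reply
processes with finite memory \cite[Chapter 6]{Young}. It is used with fading
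memory in \cite{MAS,SEKR}. A block argument in a similar spirit appears in
\cite{MMAY} for a batch version of expected SARSA. In \cite{YAY}, inertia
selects the player who moves, but the time for learning comes from gaps in the
schedule. Here Young's device does both jobs.

\section{Unsynchronized Decentralized Q-Learning}\label{sec:algorithm}

Player $i$ has an experimentation probability $\rho^i$, an inertia $\lambda^i$
and a learning rate $\alpha^i$, all in $(0,1)$, and a tolerance $\delta^i>0$.
Its phase lengths $T^i_0,T^i_1,\ldots\in\nn$ determine its \emph{revision
times} $T^i_0+\dots+T^i_k$, $k\ge0$. We write
$\bphi_t=(\phi^1_t,\dots,\phi^N_t)$ for the baseline policies in force at time
$t$. The following is Algorithm~1 of \cite{YAY}, with the randomness in its
revision step named explicitly.

\medskip
\noindent\textbf{Algorithm 1} (for player $i$). Start from any
$\phi^i_0\in\Pi^i_{SD}$ and $\hQ^i_0:\xx\times\Act^i\to\mathbb R$. For
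$t=0,1,\dots$:
\begin{enumerate}
\item With probability $1-\rho^i$ play $a^i_t=\phi^i_t(x_t)$. Otherwise draw
$a^i_t$ uniformly from $\Act^i$.
\item Leave all other Q-factors unchanged, and set
\[
\hQ^i_{t+1}(x_t,a^i_t)=(1-\alpha^i)\hQ^i_t(x_t,a^i_t)
+\alpha^i\Big[c^i_t+\gamma^i\min_b\hQ^i_t(x_{t+1},b)\Big].
\]
\item If $u=t+1$ is not a revision time of $i$, keep $\phi^i_u=\phi^i_{u-1}$.
If it is, let $B=\hBR^i_{\delta^i}(\hQ^i_u)$ and set
\[
\phi^i_u=\begin{cases}
\phi^i_{u-1}&\text{if }\phi^i_{u-1}\in B\text{ or }\tilde\lambda^i_u<\lambda^i,\\
\tilde\pi^i_u(B)&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
The \emph{revision variables} are $\tilde\lambda^i_u$, uniform on $[0,1]$, and
$\tilde\pi^i_u(B)$, uniform on $B$. There is one variable $\tilde\pi^i_u(B)$
for every non-empty $B\subseteq\Pi^i_{SD}$.

\subsection{Assumptions}

The following four assumptions are those of \cite{YAY}.

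\begin{assumption}\label{as:reach}
Every state can be reached from every state with positive probability under
some finite sequence of joint actions.
\end{assumption}

Let $\bar\delta$ be the least non-zero value of
$|Q^{*i}_{\bpi^{-i}}(x,a)-Q^{*i}_{\bpi^{-i}}(x,b)|$ over all $i,x,a,b$ and
$\bpi\in\bPi_{SD}$, with $\bar\delta=\infty$ if there is none. Put
$\Delta=\min_i\min\{\delta^i,\bar\delta-\delta^i\}$. Let $\hat{\bpi}$ denote
the randomized policy that step~1 produces from the baseline $\bpi$, and
abbreviate
\[
Q^i_{\bpi}=Q^{*i}_{\hat{\bpi}^{-i}}.
\]
If $\Delta>0$, continuity gives $\bar\rho>0$ such that, whenever all
$\rho^j<\bar\rho$,
\begin{equation}\label{eq:rho}
\|Q^i_{\bpi}-Q^{*i}_{\bpi^{-i}}\|<\Delta/4
\qquad\text{for all $i$ and }\bpi\in\bPi_{SD}.
\end{equation}

\begin{assumption}\label{as:param}
For every $i$, $0<\delta^i<\bar\delta$ and $0<\rho^i<\bar\rho$.
\end{assumption}

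\begin{assumption}\label{as:phases}
For some $R,T\in\nn$, all phase lengths satisfy $T\le T^i_k\le RT$.
\end{assumption}

\begin{assumption}\label{as:indep}
The initial state, the random variables that drive the action choices and
state transitions, and the revision variables are mutually independent.
\end{assumption}

\subsection{Theorem Statement}

Fix the game, the ratio $R$, the parameters $\rho^i,\lambda^i,\delta^i$ and
the initial Q-factors. Constants may depend on these data, as in \cite{YAY}.
They do not depend on $\balpha=(\alpha^1,\dots,\alpha^N)$, on $T$ or on the
schedules.

\begin{theorem}[Yongacoglu, Arslan and Y\"uksel \cite{YAY}]\label{thm:main}
Suppose that $\GG$ is weakly acyclic, that all players run Algorithm~1, and
that Assumptions \ref{as:reach}--\ref{as:indep} hold. For each $\epsilon>0$
there are $\bar\alpha_\epsilon>0$ and $\bar T_\epsilon:(0,1)^N\times\nn\to\nn$
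such that $\max_i\alpha^i<\bar\alpha_\epsilon$ and
$T\ge\bar T_\epsilon(\balpha,R)$ imply
\[
\Pr(\bphi_t\in\Eq)\ge1-\epsilon\qquad\text{for all sufficiently large }t.
\]
\end{theorem}

\section{Proof Overview}\label{sec:overview}

Say that a player \emph{errs} if the joint baseline has been constant for $T$
stages and yet the player's estimated best-response set is wrong.
Lemma~\ref{lem:learning} shows that errors are unlikely when the learning
rates are small. Nothing is claimed about estimates formed after a recent
change of policy.

Say that a block of time is \emph{lucky} if its revision variables make
everyone inert, except that the movers along a best-response path take their
turns at least $T$ stages apart. Lemma~\ref{lem:inertia} shows that luck has a
fixed positive probability, and that a lucky block leads to an equilibrium
which lasts until somebody errs.

So play is at equilibrium at time $t$ if one of the last $m$ blocks was lucky
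and nobody erred during these blocks. We take $m$ large and then the learning
rates small.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Additional Notation and Constructions}

Let $\FF_t$ be generated by $x_0$, the action and transition variables of
times before $t$, and the revision variables of times up to and including $t$.
Then $x_t$, $\bphi_t$ and all $\hQ^i_t$ are $\FF_t$-measurable. Given $\FF_t$,
the actions $a^j_t$ are independent with laws $\hat\phi^j_t(\cdot\,|\,x_t)$.

Let $\bar\gamma=\max_i\gamma^i$ and
$M=\max_i\max\{\|\hQ^i_0\|,\|c^i\|/(1-\gamma^i)\}$. Since
$\|c^i\|+\gamma^iM\le M$, induction gives $\|\hQ^i_t\|\le M$ for all $t$. Also
$\|Q^i_{\bpi}\|\le M$.

Call an interval of time a \emph{sweep} if every pair of a state and a joint
action occurs in it. There are $H\in\nn$ and $q>0$ such that
\begin{equation}\label{eq:sweep}
\Pr\big([u,u+H)\text{ is a sweep}\,\big|\,\FF_u\big)\ge q
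\qquad\text{for all }u\ge0.
\end{equation}
Indeed, by Assumption~\ref{as:reach} we can travel to the pairs one after
another. So from each state some state-action path with positive transition
probabilities contains them all. Extend these paths to a common length $H$.
Whatever the baselines, each step of the path is followed with conditional
probability at least $P_{\min}\prod_j\rho^j/|\Act^j|$, where $P_{\min}$ is the
least positive entry of $P$. Take $q$ to be the $H$th power of this number.

\subsection{A Supporting Result on Q-Learning Iterates}

\begin{definition}
Player $i$ \emph{errs} at time $t\ge T$ if
\[
\bphi_{t-T}=\dots=\bphi_{t-1}\qquad\text{and}\qquad
\hBR^i_{\delta^i}(\hQ^i_t)\ne\BR^i(\bphi_{t-1}).
\]
\end{definition}

\begin{lemma}\label{lem:learning}
If $t\ge T\ge H\lceil(\alpha^i)^{-3/2}\rceil$, then player $i$ errs at time
$t$ with probability at most $\eta(\alpha^i)$, where
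\[
\eta(\alpha)=\frac{8M}{\Delta}
\Big(e^{-q(1-\bar\gamma)/\sqrt\alpha}
+\frac{6\sqrt H}{1-\bar\gamma}\,\alpha^{1/4}\Big).
\]
\end{lemma}

\begin{proof}
We drop the superscript $i$ where possible. Put $n=\lceil\alpha^{-3/2}\rceil$,
$s=t-nH$, $\kappa=1-\alpha(1-\gamma)$ and $z_u=(x_u,a^i_u)$.

\emph{Step 1: two expectations.} With $\mathbf e_z$ the unit vector at $z$,
define
\[
\zeta_u=c_u+\gamma\min_bQ_{\bphi_u}(x_{u+1},b)-Q_{\bphi_u}(z_u),
\qquad
S_u=\alpha\sum_{v=s}^{u-1}\zeta_v\,\mathbf e_{z_v}.
\]
We have $|\zeta_u|\le2M$, and \eqref{eq:bellman} gives
$E[\zeta_u\,|\,\FF_u,a^i_u]=0$. So $(S_u)_{u\ge s}$ is a martingale, whether
or not the baselines change. Let $S^*=\max_{s\le u\le t}\|S_u\|$. By Doob's
$L^2$ inequality, orthogonality of the increments and $n\le2\alpha^{-3/2}$,
\begin{equation}\label{eq:noise}
E[S^*]\le2\big(E\|S_t\|_2^2\big)^{1/2}\le4M\alpha\sqrt{nH}
\le6M\sqrt H\,\alpha^{1/4}.
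\end{equation}
Cut $[s,t)$ into $n$ intervals of length $H$, and let $V$ be the number of
them that are sweeps. Conditioning successively and using \eqref{eq:sweep},
\begin{equation}\label{eq:forget}
E[\kappa^V\,|\,\FF_s]\le\big(1-q(1-\kappa)\big)^n
\le e^{-q(1-\gamma)/\sqrt\alpha}.
\end{equation}

\emph{Step 2: a pathwise bound.} Consider an outcome with
$\bphi_s=\dots=\bphi_{t-1}=\bpi$, and put $d_u=\hQ_u-Q_{\bpi}-S_u$ for
$s\le u\le t$. From $d_u$ to $d_{u+1}$ only the coordinate $z_u$ changes, and
the noise cancels:
\[
d_{u+1}(z_u)=(1-\alpha)d_u(z_u)-\alpha S_u(z_u)
+\alpha\gamma\Big[\min_b\hQ_u(x_{u+1},b)-\min_bQ_{\bpi}(x_{u+1},b)\Big].
\]
The bracket is at most $\|d_u\|+S^*$ in absolute value. With
$r=\frac{1+\gamma}{1-\gamma}S^*$, this gives
\begin{equation}\label{eq:contract}
|d_{u+1}(z_u)|-r\le\kappa\,(\|d_u\|-r).
\end{equation}
Hence $y_u=\max\{\|d_u\|-r,0\}$ is non-increasing. Moreover
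$y_{u+H}\le\kappa y_u$ whenever $[u,u+H)\subseteq[s,t)$ is a sweep: apply
\eqref{eq:contract} to the last update of each coordinate in that interval.
So $y_t\le\kappa^V\|d_s\|\le2M\kappa^V$, and
\[
\|\hQ_t-Q_{\bpi}\|\le y_t+r+S^*\le Y,
\qquad\text{where}\quad Y=2M\kappa^V+\frac{2S^*}{1-\gamma}.
\]

\emph{Step 3: an error forces $Y>\Delta/4$.} Suppose that the outcome in
Step~2 has $Y\le\Delta/4$. Then $\|\hQ_t-Q^{*i}_{\bpi^{-i}}\|<\Delta/2$ by
\eqref{eq:rho}. So each estimated gap $\hQ_t(x,a)-\min_b\hQ_t(x,b)$ differs by
less than $\Delta$ from the same gap for $Q^{*i}_{\bpi^{-i}}$. The latter gap
is either $0$ or at least $\bar\delta$. In the first case the estimate is
below $\Delta\le\delta^i$, and in the second it is above
$\bar\delta-\Delta\ge\delta^i$. Thus $\hBR^i_{\delta^i}(\hQ_t)=\BR^i(\bpi)$.

Since $s\ge t-T$, Step~2 applies to every outcome in which $i$ errs at $t$,
and so every such outcome has $Y>\Delta/4$. By Markov's inequality,
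\eqref{eq:noise} and \eqref{eq:forget}, this has probability at most
$4E[Y]/\Delta\le\eta(\alpha)$.
\end{proof}

\subsection{A Supporting Result on Policy Updates}

Put
\[
K=(L+1)(R+1),\qquad
p=\min_i\min\Big\{\lambda^i,\frac{1-\lambda^i}{|\Pi^i_{SD}|}\Big\}^{NK}.
\]
A \emph{revision} is a pair $(j,u)$ such that $u$ is a revision time of player
$j$. By Assumption~\ref{as:phases}, a block $(s,s+KT]$ contains at most $NK$
revisions.

Given $s\ge0$, let $\bpi_0,\dots,\bpi_\ell$ be the path fixed after
Definition~\ref{def:wag} that starts from $\bpi_0=\bphi_s$, with movers
$i_1,\dots,i_\ell$. Set $\tau_0=s$, and let $\tau_l$ be the first revision
time of $i_l$ at or after $\tau_{l-1}+T$. Then
$\tau_l\le\tau_{l-1}+(R+1)T$, so
\begin{equation}\label{eq:fits}
\tau_\ell+T\le s+KT.
\end{equation}

\begin{definition}
The block $(s,s+KT]$ is \emph{lucky}, an event denoted $G_s$, if every
revision $(j,u)$ in it satisfies
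\[
\begin{cases}
\tilde\lambda^j_u\ge\lambda^j\ \text{ and }\
\tilde\pi^j_u\big(\BR^j(\bpi_{l-1})\big)=\pi^j_l
&\text{if }(j,u)=(i_l,\tau_l)\text{ with }1\le l\le\ell,\\
\tilde\lambda^j_u<\lambda^j&\text{otherwise.}
\end{cases}
\]
\end{definition}

This definition uses the true best-response sets, not the estimated ones.

\begin{lemma}\label{lem:inertia}
Let $s\ge0$ and $t\ge s+KT$.
\begin{itemize}
\item[(a)] $G_s\in\FF_{s+KT}$ and $\Pr(G_s\,|\,\FF_s)\ge p$.
\item[(b)] If $G_s$ occurs and no player errs at any of its revision times in
$(s,t]$, then $\bphi_t\in\Eq$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Once $\bphi_s$ is known, $G_s$ is a list of at most $NK$ conditions on
revision variables with times in $(s,s+KT]$. These conditions are independent
of each other and of $\FF_s$, and each has probability at least $p^{1/(NK)}$.

(b) We show by induction on $u\in[s,t]$ that $\bphi_u=\bpi_l$, where $l$ is
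the largest index with $\tau_l\le u$. This is true for $u=s$.

Let $s<u\le s+KT$. Every revision at time $u$ is suppressed by inertia, except
that of $i_l$ when $u=\tau_l$. In that case the preceding $T$ baselines all
equal $\bpi_{l-1}$, because $\tau_l-T\ge\tau_{l-1}$. As $i_l$ does not err,
its estimated set is $\BR^{i_l}(\bpi_{l-1})$. This set does not contain its
current policy, so on $G_s$ it switches to $\pi^{i_l}_l$.

Let $u>s+KT$. By \eqref{eq:fits}, the preceding $T$ baselines all equal the
equilibrium $\bpi_\ell$. A player who revises at $u$ does not err, so it finds
its current policy in its estimated set and keeps it.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Choose $m\in\nn$ with $(1-p)^m\le\epsilon/2$. Since $\eta(\alpha)\to0$ as
$\alpha\to0$, choose $\bar\alpha_\epsilon\in(0,1)$ with
$mNK\eta(\bar\alpha_\epsilon)\le\epsilon/2$. Put
\[
\bar T_\epsilon(\balpha,R)=H\big\lceil(\min\nolimits_i\alpha^i)^{-3/2}\big\rceil.
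\]
Suppose that $\max_i\alpha^i<\bar\alpha_\epsilon$ and
$T\ge\bar T_\epsilon(\balpha,R)$. For $t\ge mKT$, cut $(t-mKT,t]$ into $m$
blocks of length $KT$. By Lemma~\ref{lem:inertia}(a), the probability that
none is lucky is at most $(1-p)^m$. The blocks contain at most $mNK$
revisions, all at deterministic times that are at least $T$. As $\eta$ is
non-decreasing, Lemma~\ref{lem:learning} bounds the probability of an error at
each of them by $\eta(\bar\alpha_\epsilon)$. Lemma~\ref{lem:inertia}(b) now
gives
\[
\Pr(\bphi_t\notin\Eq)\le(1-p)^m+mNK\,\eta(\bar\alpha_\epsilon)\le\epsilon.
\tag*{$\square$}
\]

\medskip
\noindent\textbf{Remark:} The bound is uniform over schedules. By
conditioning, it also covers random phase lengths that are independent of the
other primitive variables and satisfy Assumption~\ref{as:phases} almost
surely, an extension noted in \cite{YAY}.

\section{Examples}\label{sec:examples}

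We check two points in the formulation of Theorem~\ref{thm:main}.

\subsection*{Strictness of the paths}
The definition of a strict best-response path in \cite{AY} requires the mover
to gain. The wording in \cite{YAY} leaves this implicit, but it is needed. Add
to matching pennies a third player with zero costs and two actions, one of
which leaves the game as it is while the other sets all costs to zero. Moves
by indifferent players would lead to equilibrium from anywhere. But if the
third player starts with the first action and zero Q-factors, it never
switches, and no equilibrium is ever reached.

\subsection*{Dependence on the ratio $R$}
The threshold $\bar\alpha_\epsilon$ depends on $R$, both here and in the proof
in \cite{YAY}. No proof can avoid this.

\begin{proposition}
There are a weakly acyclic game and parameters satisfying Assumptions
\ref{as:reach} and \ref{as:param} with the following property. For every
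$\balpha$ there is an $R$ such that, for all large $T$, some schedules
satisfying Assumption~\ref{as:phases} give $\Pr(\bphi_t\notin\Eq)>1/6$ for
infinitely many $t$.
\end{proposition}

\begin{proof}
Take one state, two players with actions $\{0,1\}$, and zero discount factors.
Player 1's cost is player 2's action. Player 2 pays $1$ if the actions differ
and $0$ otherwise. The equilibria are the matching pairs, the game is weakly
acyclic, and $\bar\delta=1$. Take $\delta^i=\lambda^i=1/2$, $\hQ^i_0=0$ and
any admissible $\rho^i$. Give player 1 phases of length $T$ and player 2
phases of length $RT$. Write $\alpha=\alpha^1$.

Within a phase of player 1, its costs are i.i.d.\ non-degenerate Bernoulli
variables, independent of its own actions. Its two Q-factors at the end of the
phase can therefore be coupled with independent copies $U,U'$ of
$\alpha\sum_{k\ge0}(1-\alpha)^k\xi_k$, where the $\xi_k$ are i.i.d.\ with the
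law of the costs. The error for an action played $n$ times in the phase is at
most $(1-\alpha)^n$. The support of $U$ contains $0$ and $1$. Also $U$ has no
atoms, by L\'evy's theorem \cite{Levy} that a convergent series of independent
discrete variables is atomless if the product of the largest point masses of
its terms is zero. So as $T\to\infty$, uniformly in the history at the start
of the phase, the conditional probability that player 1 switches at its end
tends to
\[
w=\tfrac12\Pr(U-U'>1/2)\in(0,\tfrac14].
\]
This limit is the same for both baselines of player 2, as one sees by
replacing $\xi_k$ with $1-\xi_k$.

Player 1 has $R-1$ revisions strictly inside each phase of player 2. The
probability that it switches an odd number of times there tends to
$\frac12(1-(1-2w)^{R-1})$, uniformly over these phases. Choose $R$ so that
this exceeds $1/3$, and let $T$ be large. After an odd number of switches, one
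of $\bphi_{kRT}$ and $\bphi_{(k+1)RT-1}$ is a mismatch. So for every $k$, one
of the two lies outside $\Eq$ with probability greater than $1/6$.
\end{proof}

\section{Conclusions}

The convergence theorem of \cite{YAY} rests on two facts. Constant learning
rates make errors rare after any stretch of constant play, and inertia creates
such stretches along a path to equilibrium. The schedules matter only through
the number of revisions in a block and the wait for a given player's next
revision. How the revision times of different players interleave plays no
role.

\appendix
\section{Glossary of Notation}

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|}
\hline
\textbf{Notation} & \textbf{Description}\\ \hline
$\bphi_t$, $\hQ^i_t$ & Joint baseline and player $i$'s Q-factors at time $t$\\
$Q^i_{\bpi}$ & Q-function against baselines $\bpi^{-i}$ played with experimentation\\
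$T$, $RT$ & Lower and upper bounds on phase lengths\\
$L$ & Largest length of the chosen best-response paths\\
$\Delta$, $M$ & Margin for the estimated gaps; bound on all Q-factors\\
$H$, $q$ & Length and probability bound for a sweep\\
$\eta(\alpha)$ & Bound on the probability of an error\\
$KT$, $p$ & Length and probability bound for a lucky block\\ \hline
\end{tabular}
\end{center}

\end{document}
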